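\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{defi}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ML}{\mathcal{M}_\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Asynchronous rotations: a short proof]{A short proof of the unique ergodicity of asynchronous rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maucourant's Kronecker-Weyl theorem for a measurable family of tori. The invariant measure is identified directly, by checking that its variance vanishes. This requires no estimate along orbits, no disintegration of measures, and no continuity theorem for the general convolution product.

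\bigskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Kronecker-Weyl obtenu par Maucourant pour une famille mesurable de tores. La mesure invariante est identifi\'ee directement, en v\'erifiant que sa variance est nulle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

For a single rotation of a torus, irrationality, density of orbits and unique ergodicity are the same property: this is the theorem of Kronecker and Weyl. Maucourant \cite{Mau} found the corresponding statement for a family of tori, each turning by its own angle, and applied it to torus bundles over homogeneous spaces. Our purpose is to simplify the proof of that statement.

\medskip

Such families also appear in the work of Thomine \cite{Tho} and of Boos and Saussol \cite{BS} on Keplerian shear, a form of mixing for non-ergodic systems. They provide, too, the basic examples of transformations disjoint from all ergodic systems, see \cite{BGR}.

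\subsection{Asynchronous rotations}

We keep the notation of \cite{Mau}. Fix a non-atomic standard probability space $(I,\mathcal{B}(I),\LL)$, and a torus $K=(\R/\Z)^d$, $d\geq 1$, with character group $\hat K$. The phase space is the set $\ML$ of probabilities on $I\times K$ with first marginal $\LL$, which is compact and metrizable in the weak-* topology. It contains $\lambda=\LL\otimes Haar_K$, and for each measurable $f:I\to K$, the image $\D_f$ of $\LL$ under $x\mapsto (x,f(x))$.

\medskip

Elements of $\ML$ can be convolved fiber by fiber. Since the fiber of $\D_f$ over $x$ is the Dirac mass at $f(x)$, convolution by $\D_f$ is simply a pushforward:
$$\D_f*\mu=T_*\mu, \qquad \text{where}\quad T(x,y)=(x,y+f(x)).$$
No other convolution will be needed.

\begin{defi}
A measurable map $f:I\to K$ is called {\em asynchronous} when there is no character $\chi\neq 1$ of $K$ for which $\chi\circ f$ is constant on a set of positive $\LL$-measure.
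\end{defi}

Every proper closed subgroup of $K$ lies in the kernel of a non-trivial character, so this amounts to asking that all cosets of such subgroups be $f_*\LL$-negligible.

\begin{thm}[Maucourant]\label{mainthm}
For a measurable map $f:I\to K$, each of these three properties implies the other two.
\begin{enumerate}
\item $f$ is asynchronous.
\item $\lambda$ belongs to the closure of $\{\D_{nf} : n\in\Z\}$.
\item The transformation $\mu\mapsto \D_f*\mu$ of $\ML$ has exactly one invariant probability measure.
\end{enumerate}
When they hold, this invariant measure is the Dirac mass $\delta_\lambda$.
\end{thm}

\subsection{Main idea, and related arguments}

The proof in \cite{Mau} runs $1)\Rightarrow 2)\Rightarrow 3)\Rightarrow 1)$ and rests on three lemmas (we refer to the arXiv version). Lemma 2.1 there allows one to replace $I$ by a circle. Lemma 3.2 is a Wiener-type estimate for Ces\`aro means of Fourier coefficients, which yields a sequence $\D_{n_if}\to\lambda$. Lemma 2.3, the separate continuity of the convolution of two arbitrary measures, transfers this convergence to all the other orbits. The first and the last are proved through the theorems of Lusin and Tietze, applied in the last case to a disintegration.

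\medskip

We go round the cycle in the opposite direction, and these three lemmas become unnecessary. The implications $3)\Rightarrow 2)\Rightarrow 1)$ take a few lines. For $1)\Rightarrow 3)$, we draw $\mu$ according to an invariant measure, and then two independent points $(x,y)$, $(x',y')$ according to $\mu$. The law of the pair is preserved by $T\times T$, whereas $\chi(y-y')$ gets multiplied by $\chi(f(x)-f(x'))$, an invariant factor which is almost surely different from $1$. So $\chi(y)$ and $\chi(y')$ are uncorrelated given $(x,x')$, and this forces $\mu=\lambda$.

\medskip

The ingredients have known origins. The factor $\chi(f(x)-f(x'))$ is the one whose powers are averaged in \cite[Lemma 3.2]{Mau}, as in Wiener's lemma, and the obstruction used for $2)\Rightarrow 1)$ is that of \cite[Section 3.4]{Mau}. Turning an invariant random measure into a self-joining is classical in the theory of quasi-factors \cite[Section 5]{GLW}. The closest use of this device that we know is the computation of covariances by Glasner and Weiss \cite[Section 2]{GW}, in their proof of a disjointness theorem of G\'orska, Lema\'nczyk and de la Rue. Finally, test-functions which are merely measurable in $x$ are standard for Young measures \cite{CRV}. No result of these works is used below.

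\subsection{Plan of the paper}

Section \ref{description} introduces coordinates on $\ML$. Section \ref{Asynchronous} contains the proof of Theorem \ref{mainthm}.

\section{The space $\ML$}
\label{description}

\subsection{Topology of $\ML$}

Choose any complete separable metric on $I$ whose Borel $\sigma$-algebra is $\mathcal{B}(I)$, and let measures on $I\times K$ converge when their integrals against bounded continuous functions do. The set $\ML$ is closed. It is also tight, because $\LL$ is tight and $K$ is compact. By Prokhorov's Theorem (a closed, tight set of probabilities on a Polish space is compact and metrizable, \cite[Chapter 1]{Bil}), $\ML$ is a compact metrizable space.

\subsection{Fourier coefficients}

For $\mu\in\ML$, $\chi\in\hat K$ and $h:I\to\C$ bounded and measurable, put
$$\hat\mu(h,\chi)=\int_{I\times K}h(x)\chi(y)\,d\mu(x,y).$$
Note that $\hat\lambda(h,\chi)=0$ whenever $\chi\neq 1$. Fix a countable algebra $\mathcal{A}$ generating $\mathcal{B}(I)$.

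\begin{lem}\label{coeff}
\leavevmode
\begin{enumerate}
\item[(a)] Each function $\mu\mapsto\hat\mu(h,\chi)$ is continuous on $\ML$.
\item[(b)] The countably many numbers $\hat\mu(\one_A,\chi)$, with $A\in\mathcal{A}$ and $\chi\neq 1$, determine $\mu\in\ML$.
\item[(c)] The map $T_*:\ML\to\ML$ is continuous.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear if $h$ is continuous. The general case follows by uniform approximation, since bounded continuous functions are dense in $L^1(\LL)$ and
$|\hat\mu(h,\chi)-\hat\mu(h',\chi)|\leq\|h-h'\|_{L^1(\LL)}$ for all $\mu\in\ML$.

(b) As $\hat\mu(\one_A,1)=\LL(A)$, we know all the Fourier coefficients of the measure $\mu(A\times\cdot)$ on $K$, hence this measure itself. So we know $\mu$ on rectangles with base in $\mathcal{A}$, which form a generating $\pi$-system.

(c) By (a), (b) and compactness, the coefficients define the topology of $\ML$. It remains to observe that
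$\widehat{T_*\mu}(h,\chi)=\hat\mu\big(h\cdot(\chi\circ f),\chi\big)$.
\end{proof}

Since the coefficients do not involve the metric on $I$, we see in passing that all choices of metric give the same topology on $\ML$, namely that of \cite{Mau}.

\section{Asynchronous maps}
\label{Asynchronous}

Haar measure being translation invariant, $\lambda$ is a fixed point of $T_*$. Thus $\delta_\lambda$ is invariant whatever $f$ is, and property $3)$ says that there is no other invariant probability. This settles the last assertion of Theorem \ref{mainthm}. We write $X$ for the closure of $\{\D_{nf}:n\in\Z\}$.

\subsection{Proof of $1)\Rightarrow 3)$}

Let $m$ be a $T_*$-invariant probability on $\ML$. Consider the probability
$$\sigma=\int_{\ML}\mu\otimes\mu\;dm(\mu)$$
on the space $(I\times K)^2$ of quadruples $(x,y,x',y')$. (The map $\mu\mapsto(\mu\otimes\mu)(B)$ is Borel for every Borel set $B$, by the usual monotone class argument starting from open rectangles.) The measure $\sigma$ is invariant under $T\times T$, and under $\sigma$ the pair $(x,x')$ has law $\LL\otimes\LL$.

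\medskip

Fix $A\in\mathcal{A}$ and $\chi\neq 1$, and set $w(x,x')=\chi(f(x)-f(x'))$. By asynchronicity and Fubini's Theorem, $w\neq 1$ almost everywhere for $\LL\otimes\LL$. For $\epsilon>0$, let $B_\epsilon=\{(x,x')\in A\times A : |1-w(x,x')|>\epsilon\}$, and define a bounded function by
$$\Phi=\frac{\chi(y-y')}{1-w(x,x')}\quad\text{if }(x,x')\in B_\epsilon,\qquad \Phi=0\quad\text{otherwise}.$$
We have $\Phi\circ(T\times T)=w\,\Phi$, so the invariance of $\sigma$ gives
$$0=\int(1-w)\,\Phi\,d\sigma=\int\one_{B_\epsilon}(x,x')\,\chi(y-y')\,d\sigma.$$
As $\epsilon\to 0$, $\one_{B_\epsilon}$ tends to $\one_{A\times A}$ almost everywhere. By dominated convergence and the definition of $\sigma$,
$$0=\int\one_A(x)\chi(y)\;\overline{\one_A(x')\chi(y')}\,d\sigma=\int_{\ML}\big|\hat\mu(\one_A,\chi)\big|^2\,dm(\mu).$$
There are countably many pairs $(A,\chi)$, so for $m$-almost every $\mu$ all these coefficients vanish, as do those of $\lambda$. By Lemma \ref{coeff}(b), $m=\delta_\lambda$.

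\subsection{Proof of $3)\Rightarrow 2)$}

The map $T_*$ is continuous and sends $\D_{nf}$ to $\D_{(n+1)f}$, so it sends $X$ into itself. A continuous self-map of a non-empty compact metric space has an invariant probability (Krylov-Bogolyubov, \cite[Corollary 6.9.1]{Wal}). By $3)$, the one carried by $X$ is $\delta_\lambda$. Hence $\lambda\in X$.

\subsection{Proof of $2)\Rightarrow 1)$}

Suppose that $\chi\neq 1$ and that $\chi\circ f$ equals a constant $c$, of modulus one, on a measurable set $A$. Then $\widehat{\D_{nf}}(\one_A,\chi)=c^n\LL(A)$ for all $n\in\Z$. By Lemma \ref{coeff}(a), $|\hat\mu(\one_A,\chi)|=\LL(A)$ for every $\mu\in X$. Taking $\mu=\lambda$ gives $\LL(A)=0$. Therefore $f$ is asynchronous, and Theorem \ref{mainthm} is proved. \qed

\begin{thebibliography}{9}

\bibitem{BGR}
P.~Berk, M.~G\'orska and T.~de~la~Rue.
\newblock Joining properties of automorphisms disjoint with all ergodic systems.
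\newblock arXiv:2312.13153.

\bibitem{Bil}
P.~Billingsley.
\newblock {\em Convergence of probability measures}.
\newblock Wiley, New York, second edition, 1999.

\bibitem{BS}
A.~Boos and B.~Saussol.
\newblock Keplerian shear with Rajchman property.
\newblock arXiv:2309.10437.

\bibitem{CRV}
C.~Castaing, P.~Raynaud~de~Fitte and M.~Valadier.
\newblock {\em Young measures on topological spaces}.
\newblock Mathematics and its Applications 571, Kluwer, Dordrecht, 2004.

\bibitem{GLW}
E.~Glasner, M.~Lema\'nczyk and B.~Weiss.
\newblock A topological lens for a measure-preserving system.
\newblock arXiv:0901.1247.

\bibitem{GW}
E.~Glasner and B.~Weiss.
\newblock On the class of systems which are disjoint from every ergodic system.
\newblock arXiv:2405.00463.

\bibitem{Mau}
F.~Maucourant.
\newblock Unique ergodicity of asynchronous rotations, and application.
\newblock {\em Ann. Inst. Fourier}, 76(2):643--669, 2026.
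\newblock arXiv:1609.04581.

\bibitem{Tho}
D.~Thomine.
\newblock Keplerian shear in ergodic theory.
\newblock arXiv:1802.01418.

\bibitem{Wal}
P.~Walters.
\newblock {\em An introduction to ergodic theory}.
\newblock Graduate Texts in Mathematics 79, Springer, New York, 1982.

\end{thebibliography}

\end{document}
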